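\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Failure of Propagation of Chaos in a Convex Container]{Failure of Propagation of Chaos for Smooth Mean-Field Dynamics in a Convex Container}
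\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study classical particles with a smooth pair potential in the mean-field scaling, enclosed by an elastically reflecting wall. Without the wall, chaos propagates for all time by the theorems of Braun--Hepp and Dobrushin. We prove that it can be lost in finite time in a bounded convex domain, although the potential and the boundary are $C^\infty$ and the particles start independently with a fixed $C^\infty$ density. With charges of both signs and H\"older data, this happens for every non-constant smooth even potential.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study Newton's equations in the mean-field scaling,
\begin{equation}\label{equ:newton}
\left\{
\begin{aligned}
&\ddot X_i=-\frac1n\sum_{j=1}^n\sigma_i\sigma_j\nabla V(X_i-X_j),&& X_i\in\Omega,\\
&\dot X_i\mapsto \dot X_i-2(\dot X_i\cdot\nu)\nu,&& X_i\in\pa\Omega,
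\end{aligned}
\right.
\end{equation}
where $\Omega\subset\R^d$ is a smooth bounded domain with unit normal $\nu$, the potential $V$ is smooth and even, and $\sigma_i\in\{\pm1\}$ are fixed charges. The particles are \emph{identical} if all $\sigma_i=1$. For Lebesgue almost every initial configuration, \eqref{equ:newton} defines a unique global motion \cite{MPPP}.

At the initial time, the triples $(X_i,\dot X_i,\sigma_i)$ are independent, with a common density $f_0$ that does not depend on $n$. One expects the empirical measure
\[
\mu_n(t)=\frac1n\sum_{i=1}^n\delta_{(X_i(t),\dot X_i(t),\sigma_i)}
\]
to converge to a solution of the Vlasov equation
\begin{equation}\label{equ:vlasov}
\pa_tf+v\cdot\nabla_xf-\sigma(\nabla V*\rho)\cdot\nabla_vf=0,\qquad \rho=\sum_\sigma\sigma\int f\,dv,
\end{equation}
with the specular boundary condition.

In the whole space and on the torus, this is the classical theorem of Neunzert--Wick \cite{NW}, Braun--Hepp \cite{BH} and Dobrushin \cite{Do}. It holds for all time and requires no regularity of $f_0$. Even near an unstable equilibrium, sampling errors need a time of order $\log n$ to become visible, see \cite{HN}. Much of the later work relaxes the smoothness of the force, see for example \cite{HJ,JW,LP}. In bounded domains, propagation of chaos is known for reflected diffusions \cite{Sz84} and for first-order models with a no-flux condition \cite{CS}.

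These proofs do not apply to \eqref{equ:newton}, because the flow of a particle that grazes the wall has no uniform Lipschitz bound. The same difficulty is well known for Vlasov equations in domains. Guo \cite{G94,G95} identified the role of the grazing set in regularity and singularity formation, and the global Vlasov--Poisson theory in \cite{HV,CI} uses convexity together with a sign of the normal field. An individual grazing trajectory can be non-unique even under a smooth force \cite{Sc,Ba}. However, such trajectories form a null set, which a random sample does not see. To the best of our knowledge, it has been open whether the classical mean-field theorem holds in smooth containers, even convex ones. We show that it does not.

\begin{definition}
\emph{Chaos holds at time $t$} if $\mu_n(t)$ converges weakly, in probability, to a non-random measure.\footnote{This is equivalent to the asymptotic factorization of the marginals, see \cite{Sz91}.} We say that \eqref{equ:newton} \emph{loses chaos at time $T_*$} if both of the following hold.
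\begin{enumerate}
\item[(a)] Chaos holds at every $t\in[0,T_*]$.
\item[(b)] There are $T^*>T_*$ and a sequence $n_J\to\infty$ with the following property. For every $t\in(T_*,T^*]$, some bounded continuous function $\varphi$ satisfies
\begin{equation}\label{equ:two outcomes}
\mathbb P\big(\langle\mu_{n_J}(t),\varphi\rangle\ge1\big)\ge\frac13,\qquad
\mathbb P\big(\langle\mu_{n_J}(t),\varphi\rangle\le-1\big)\ge\frac13
\end{equation}
for all large $J$.
\end{enumerate}
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[$(1)$] Let $d\ge3$. There exist a bounded convex $C^\infty$ domain $\Omega$, an even potential $V\in C_c^\infty(\R^d)$, and a probability density $f_0\in C_c^\infty(\R^{2d})$ supported in $\overline\Omega\times\R^d$, such that the system of identical particles loses chaos at a finite time.
\item[$(2)$] Let $d\ge2$, $0<\alpha<1$, and let $V\in C^\infty(\R^d)$ be any non-constant even potential. There exist a bounded convex $C^\infty$ domain $\Omega$ and a compactly supported density $f_0$ of class $C^\alpha$, the same for both charges, such that \eqref{equ:newton} loses chaos at a finite time. This time can be made arbitrarily small.
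\end{enumerate}
\end{theorem}

By \eqref{equ:two outcomes}, the variance of $\langle\mu_{n_J}(t),\varphi\rangle$ is at least $2/3$. Hence two tagged particles remain correlated as $n_J\to\infty$, and no deterministic equation describes the limit. Part (2) includes Gaussian potentials and the softened Coulomb potentials $(|x|^2+r^2)^{-1/2}$. The uniqueness assertion of Dobrushin's theorem fails as well.

\begin{corollary}\label{cor:vlasov}
In both cases of Theorem \ref{thm:main}, equation \eqref{equ:vlasov} with specular reflection has at least three measure-valued weak solutions with datum $f_0$.
\end{corollary}

\begin{remark}
Our domain is specially constructed and is not uniformly convex. The potential in part (1) is not radial, and the sequence $n_J$ is sparse. We make no claim about the ball or about singular potentials.
\end{remark}

\subsection{Outline of the Paper}
In Section \ref{section:wall}, we show that a thin beam skimming along a suitable convex wall undergoes any prescribed area-preserving map close to the identity, up to an error of arbitrarily high order. Each reflection acts as a thin lens, that is, as a H\'enon-like map. Approximation of symplectic maps by products of such maps goes back to Turaev \cite{Tu}. Here we need polynomial control of the cost, and we must keep the wall convex. We use this to build a channel that folds a beam into very fine stripes and later unfolds it.

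In Section \ref{section:amplifier}, we prove that the channel is an amplifier. A field that moves the folded beam by a fraction of a stripe separates the two charges at the exit. The principle is that of the plasma echo \cite{GOM}. The gain is an arbitrarily large power of the frequency of the wall and of the incoming beam, which is why both can be $C^\infty$.

In Section \ref{section:chaos}, we connect infinitely many channels in series. The sampling noise chooses a sign at a small scale, and each beam passes this sign to a heavier one. A finite-time cascade of errors toward large scales was proposed for fluids by Lorenz \cite{Lo}. For the Boltzmann equation, thin packets of which one drives another with negligible back-reaction appear in \cite{CH,CSZ}, and a hierarchy of jets amplifying a vanishing seed gives non-uniqueness in \cite{OA}.

A decomposition into ridge functions is proved in Appendix \ref{section:ridge}.

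\section{Construction of the Wall}\label{section:wall}

In Sections \ref{section:wall} and \ref{section:amplifier}, $k\ge100$ is a large integer, and $\la$ is an integer that is large in terms of $k$. Set
\begin{equation}\label{equ:parameters}
N=2k^2,\quad G=\la^N,\quad\theta=\la^{-k},\quad\ve=\la^{-22},\quad D=\la^{13},\quad\eta=N^{-3}.
\end{equation}
In these two sections $C$ is an absolute constant, whereas the constant in $O(\cdot)$ may depend on $k$. We write $u=\cO(a)$ if
\[
|\pa^{\mathbf j} u|\le C_{k,\mathbf j}\,a\la^{|\mathbf j|}\quad\text{for every multi-index }\mathbf j
\]
on the bounded set under consideration. The chain rule in the variable $\la z$ gives two rules.
\begin{itemize}
\item If $u=\cO(a)$ and $\Phi=\id+\cO(a')$ with $a'\la\le1$, then $u\circ\Phi=u+\cO(aa'\la)$.
\item A composition of $Q$ maps $\id+\cO(a')$ is $\id+\cO(Qa')$ if $Qa'\la\le1$.
\end{itemize}

\subsection{Grazing Reflection on a Small Mirror}
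Consider a planar polygonal path with vertices $A_1,\dots,A_M$, which turns to the left by the angle $2\theta$ at each vertex. It begins and ends with a half-line, and its other sides have length $1$ or $D$. Let $A_{M+1}$ be the point of the final half-line at distance $1$ from $A_M$.

To an oriented line close to the side ending at $A_i$, we assign the coordinate $z=(q,p)$ as follows. The line makes the angle $\theta\ve p$ with that side. If $\mathbf n$ is its left unit normal, its equation is $(x-A_i)\cdot\mathbf n=\theta\ve q$.

Suppose that $|A_{i+1}-A_i|=1$. Take Cartesian coordinates centered at $A_i$ in which the incoming and outgoing sides have directions $-\theta$ and $\theta$. The \emph{mirror with profile $g$} is the arc
\[
\big\{(\ve s,\theta\ve^2h(s)):|s|\le N^2\big\},\qquad h(0)=0,\quad 2h'=g.
\]
Reflection in it maps the coordinate of an incoming line to the coordinate, relative to $A_{i+1}$, of the outgoing line. We call this map a \emph{short cell} and denote it by $\mathcal C_g$.

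\begin{lemma}[One cell]\label{lemma:cell}
Let $g(s)=cs+\gamma(s)$, with $1\le c\le3$ and $\gamma=\cO(\la^{-2})$. Then the mirror is convex, $\mathcal C_g$ preserves area, and
\begin{equation}\label{equ:cell}
\mathcal C_g(q,p)=L_c\big(q,p-\gamma(q)\big)+\cO(\ve),\qquad
L_c=\begin{pmatrix}c-1&-1\\c&-1\end{pmatrix}.
\end{equation}
If $\gamma$ is changed by $\cO(a)$ with $a\le\la^{-2}$, the remainder changes by $\cO(\ve\la a)$.
\end{lemma}
\begin{proof}
Convexity follows from $g'>0$. Reflections preserve the standard area form on oriented lines \cite[Chapter 3]{Ta}, which is a constant multiple of $dq\wedge dp$.

Let $s$ be the parameter of the point of impact, and let $(q',p')=\mathcal C_g(q,p)$. The directions $\psi=\theta(\ve p-1)$ and $\psi'=\theta(\ve p'+1)$ satisfy
\begin{align*}
q&=-s\frac{\sin\psi}{\theta}+\ve h(s)\cos\psi,\qquad \psi'=2\arctan\big(\theta\ve h'(s)\big)-\psi,\\
q'&=-s\frac{\sin\psi'}{\theta}+\ve h(s)\cos\psi'+\frac{\sin(\theta\ve p')}{\theta\ve}.
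\end{align*}
Since $\theta\le\ve\ll\la^{-1}$, the first equation gives $s=q+\cO(\ve)$. The other two then give
\[
p'=g(q)-p+\cO(\ve),\qquad q'=p'-q+\cO(\ve),
\]
which is \eqref{equ:cell}. A change $\dot\gamma=\cO(a)$ moves $s$ by $\cO(\ve a)$, and $\dot\gamma(s)=\dot\gamma(q)+\cO(\ve\la a)$. This proves the last assertion.
\end{proof}

A \emph{long cell} is the short cell with $g(s)=2s$, dilated by the factor $D$. It is followed by a side of length $D$, and it acts on $(q/D,p)$ as $L_2+\cO(\ve)$. As $L_2^2=-I$, two consecutive long cells act on $(q,p)$ as $-\id+\cO(\ve D)$.

\subsection{Synthesis of Area-preserving Maps}
A \emph{block} is a sequence of $Q=4\la^2+1$ short cells. Set
\[
c=2+2\cos(2\pi\la^2/Q),\qquad L=L_c.
\]
The matrix $L$ tends to $L_2$ as $\la\to\infty$. It is therefore conjugate to a rotation by $\pm2\pi\la^2/Q$ through a matrix $P$ with $\|P^{\pm1}\|\le C$. In particular, $L^Q=I$ and $\|L^i\|\le C$.

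\begin{proposition}[Synthesis]\label{prop:synthesis}
Let $Y=\id+\cO(\la^{-8})$ preserve area on the disk $B_{11N}$. There is a block with profiles $g_i(s)=cs+\cO(\la^{-7})$ which acts on $B_{10N}$ as $Y+\cO(G^{-5})$. Any $i$ consecutive cells of this block act as $L^i+\cO(\la^{-5})$.
\end{proposition}
\begin{proof}
Write $g_i=cs+K_i'$ and $X_H=(\pa_pH,-\pa_qH)$. The block acts as $\Phi=\Phi_Q\circ\dots\circ\Phi_1$, where, by Lemma \ref{lemma:cell},
\begin{equation}\label{equ:factor}
\Phi_i=L^{-i}\mathcal C_{g_i}L^{i-1}=\id+X_{K_i\circ l_i}+\cO(\ve),\qquad l_i(z)=(L^{i-1}z)_1.
\end{equation}
If all $K_i'=\cO(\la^{-7})$, every partial composition of the $\Phi_i$ is $\id+\cO(\la^{-5})$. This gives the last assertion. Since $\la^2$ and $Q$ are coprime, we can normalize $P$ so that $l_i(z)=u_i\cdot Pz$, where $\{u_i\}$ is a set of $Q$ equally spaced unit vectors.

We improve the profiles step by step. For $K_i=0$, the error $\mathcal R=Y-\Phi$ is $\cO(\la^{-8})$. Suppose that $\mathcal R=\cO(a)$ on a disk, with $a\le\la^{-8}$. Both $Y$ and $\Phi$ are then $\id+\cO(\la^{-8})$ and have Jacobian one. Subtracting the Jacobians gives $\operatorname{div}\mathcal R=\cO(a\la^{-6})$. Hence
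\[
H(q,p)=\int_0^p\mathcal R_1(q,s)\,ds-\int_0^q\mathcal R_2(s,0)\,ds
\]
satisfies $H=\cO(a)$ and $X_H=\mathcal R+\cO(a\la^{-6})$.

Cut off $H$ outside a slightly smaller disk, and apply Lemma \ref{lemma:ridge} to $H\circ P^{-1}$. On the smaller disk we obtain functions $\dot K_i=\cO(a)$ with
\[
\sum_iX_{\dot K_i\circ l_i}=\mathcal R+\cO(a\la^{-1}).
\]
Replace $K_i$ by $K_i+\dot K_i$. As $\dot K_i'=\cO(a\la)$, the bound on the profiles is preserved. The factor $\Phi_i$ changes by $X_{\dot K_i\circ l_i}+\cO(\ve a\la^2)$.

Now change the factors one at a time. Each is preceded and followed by a map $\id+\cO(\la^{-5})$, so each replacement changes $\Phi$ by $X_{\dot K_i\circ l_i}+\cO(a\la^{-3})$. Summing over $i$, we find that the new error is $\cO(a\la^{-1})$. We stop after $5N$ steps, shrinking the radius by $1/5$ each time.
\end{proof}

\subsection{The Folding and Unfolding Channel}
Fix two smooth functions $\Lambda,\chi:\R\to[-1,1]$ depending only on $k$. The function $\Lambda$ is $1$-periodic, with $\Lambda(s)=s$ for $|s|\le\frac12-N^{-12}$. The function $\chi$ is odd, vanishes on $[0,\eta/4]$, and equals $1$ on $[\eta/2,\infty)$. For $1\le r\le N$, define the shears
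\[
S_r(q,p)=\begin{cases}(q,p+\Lambda(\la q)),&r\text{ odd},\\(q+\Lambda(\la p),p),&r\text{ even},\end{cases}
\]
and put
\[
U=S_N\circ\dots\circ S_1,\qquad S_{N+1}(q,p)=(q,p+\chi(q)).
\]
Each $S_r^{\pm1}$ moves points by at most $1$ and has Lipschitz constant $O(\la)$. It is the $\la^8$-th iterate of a shear $\id+\cO(\la^{-8})$, so Proposition \ref{prop:synthesis} realizes it by $\la^8$ blocks.

The \emph{channel} consists of three consecutive parts.
\begin{enumerate}
\item[(i)] The blocks realizing $S_N^{-1},\dots,S_1^{-1}$, in this order.
\item[(ii)] One block, two short cells with $g=2s$, and two long cells. The last four cells act as $\id+\cO(\ve D)=\id+\cO(\la^{-9})$, and the block realizes the inverse of that map.
\item[(iii)] The blocks realizing $S_1,\dots,S_{N+1}$, in this order.
\end{enumerate}
It has $M\le\la^{11}$ mirrors. Let $A_*$ be the first vertex of part (iii). An error made in one block is magnified by the remaining shears of part (i) by at most $O(G)$. Therefore
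\begin{equation}\label{equ:folding}
\text{parts (i) and (ii) map }\zeta\in B_1\text{ to }U^{-1}\zeta+O(G^{-3}).
\end{equation}

\begin{lemma}[Convex interpolation]\label{lemma:wall}
The mirrors lie on a smooth convex curve whose total curvature is at most $3\la^{11}\theta$. Its curvature is supported in an arc of length at most $3D$, and the $r$-th derivative of the curvature is bounded by $C_{k,r}\theta\la^{23r}$.
\end{lemma}
\begin{proof}
Take a side of length $a\in\{1,D\}$ as the horizontal axis. Divide horizontal lengths by $a$ and vertical lengths by $\theta a$. The mirrors at its ends, extended to $|s|\le2N^2$, become convex graphs $y(x)$ over intervals of length $o(1)$ about $x=0$ and $x=1$. They satisfy $y(0)=y(1)=0$, and their slopes are $-1+o(1)$ and $1+o(1)$ respectively.

Cut off $y''$ on the extensions, and add $a_1\phi(x-\frac14)+a_2\phi(x-\frac34)$. Here $\phi\ge0$ is a fixed even bump of integral one, supported in $[-\frac18,\frac18]$. The matching conditions are
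\[
\int_0^1y''\,dx=y'(1)-y'(0),\qquad\int_0^1(1-x)y''\,dx=-y'(0).
\]
They give $a_1,a_2=1+o(1)$, so convexity is preserved. At the two ends of the channel, we only cut off the curvature. The curvature is $O(\theta)$ everywhere, and each derivative costs at most a factor $\la/\ve=\la^{23}$.
\end{proof}

\section{Amplification of a Weak Field}\label{section:amplifier}

\subsection{Primed Particles}
Shrink the channel by the factor $\ell$ and introduce a time unit $\tau$, where
\begin{equation}\label{equ:units}
\ell=\la^{-15},\quad\tau=\frac2D,\quad t_*=\la^{-1},\quad w=\frac{\theta\ve\ell}{\tau},\quad b=\frac{\theta\ve\ell}{G}.
\end{equation}
Particles move in the product of $\R^{d-2}$ with the convex region bounded by the curve. Let $\nu$ be a planar unit vector within $C\la^{11}\theta$ of the left normals of the sides. We call the planar direction orthogonal to $\nu$ horizontal.

The \emph{reference particle} follows the polygon with speed $\ell/\tau=\la^{-2}/2$. At time $t_*$ it is at distance $\ell/2$ before $A_*$. Thus it is on the initial half-line at time $-5$, and on the second long side at time $-1$. It leaves the channel before time $2t_*$, with a velocity that we denote by $\bar v$.

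A \emph{label} is a point $\zeta\in\R^2$ with
\[
|\zeta|\le\eta/10,\qquad\dist(\la\zeta_2,\Z)\le1/10.
\]
A particle is \emph{primed with label $\zeta$} if, at time $-1$:
\begin{itemize}
\item its planar speed is within $\theta\ell/\tau$ of $\ell/\tau$;
\item its horizontal position is within $\ell/10$ of that of the reference particle;
\item the coordinate of its line, relative to $A_*$, is within $G^{-2}$ of $U^{-1}\zeta$.
\end{itemize}

Put $y_r=S_r\circ\dots\circ S_1(U^{-1}\zeta)$, so that $y_N=\zeta$. Let $\mathbf e_r=(1,0)$ for even $r$ and $\mathbf e_r=(0,1)$ for odd $r$. Then
\[
S_{r+1}(z)=z+\Lambda(\la z\cdot\mathbf e_r)\mathbf e_{r+1}\qquad(0\le r<N).
\]
We call the label \emph{good} if
\[
\dist\big(\la y_r\cdot\mathbf e_r,\tfrac12+\Z\big)\ge2N^{-12}\quad\text{for }0\le r\le N-2.
\]
The maps $\zeta\mapsto y_r$ preserve area, and $|y_r|\le N+1$. Hence the labels that are not good occupy an area of at most $CN^{-9}$. Fix a smooth probability density $\varrho=\cO(1)$, supported in the set of labels, with $\varrho\le C\eta^{-2}$. If $\zeta$ has density $\varrho$, then
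\begin{equation}\label{equ:bad labels}
\mathbb P(\zeta\text{ is not good})\le CN^{-3}.
\end{equation}

\subsection{Response of the Beam}
Consider finitely many primed particles that obey $\ddot X_i=\sigma_iE(t,X_i)$ for $t\ge-1$ and reflect at the wall. Let $X_i^0$ be the reflected motions with $E=0$ and the same data. Write
\[
\cE(t)=\sup_{-1\le s\le t}\|E(s)\|_{L^\infty},\qquad\cD(t)=\max_i\sup_{-1\le s\le t}|X_i(s)-X_i^0(s)|.
\]
The \emph{input} of the $i$-th particle is
\begin{equation}\label{equ:input}
\xi_i=\frac1b\int_{-1}^{t_*}(t_*-t)\,\nu\cdot E(t,X_i(t))\,dt.
\end{equation}

\begin{proposition}[Amplification]\label{prop:amplifier}
Let $2t_*\le T\le1$, and suppose that $\cE(T)\le G^{-1/10}$.
\begin{enumerate}
\item[(a)] Each particle hits exactly the mirrors of part (iii), at times in $(t_*,2t_*)$. There are numbers $\pi_i$ with $|\pi_i|\le5N$ such that
\begin{align}
|X_i(t)-X_i^0(t)-w\pi_it\nu|&\le CNwt_*,&&0\le t\le T,\label{equ:position}\\
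|\nu\cdot(\dot X_i(t)-\bar v)-w\pi_i|&\le\eta w,&&2t_*\le t\le T.\label{equ:velocity}
\end{align}
\item[(b)] Suppose also that
\begin{equation}\label{equ:feedback}
\cE(t)\le\la^3b+G^{-1/10}\cD(t)\quad\text{for }t\le2t_*.
\end{equation}
Then every particle with a good label and with $\eta\le|\xi_i|\le\frac14$ satisfies
\begin{equation}\label{equ:sign}
\sigma_i\pi_i=\sgn\xi_i+O(\la^{-1}).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
We follow the planar motion in the units $\ell$ and $\tau$, and set $\cF=\tau^2\cE/(\theta\ve\ell)$. Between collisions, let $z=(q,p)$ be the coordinate of the tangent line to the trajectory. If $\mathbf t$ is its direction and $A$ is the next vertex, then
\begin{equation}\label{equ:line ODE}
\dot p=\frac{\sigma_i\tau^2}{\theta\ve\ell}\,\frac{\mathbf n\cdot E}{|v|},\qquad\dot q=\mathbf t\cdot(A-x)\,\dot p.
\end{equation}
Hence $z$ changes by $O(\cF)$ along a short side, and by $O(D^2\cF)$ during the first and last flights. By assumption, $D^2\cF\le G^{-1/20}$.

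\textbf{Confinement to the channel.}
As long as $|z|\le CN$, the tangent line leaves the convex region only through the next mirror, and it does so transversally. The next collision can only occur there. After the last mirror, the forward tangent line does not leave the region at all.

By Proposition \ref{prop:synthesis}, a block designed for $Y$ now acts as $Y+O(G^{-5}+\la^2\cF)$. Each shear moves points by at most $1$. By continuity, $|z|\le2N+3$ at the ends of all blocks, and $|z|\le CN$ throughout.

Collisions preserve speed, and all slopes are $O(\la^{11}\theta)$. The horizontal velocity therefore differs from the initial speed by $O(\la^{22}\theta^2)$. Consequently, the horizontal positions of $X_i$ and $X_i^0$ differ by $O(D\la^{22}\theta^2)\ll\theta\ve$. Both are within $1/5$ of the horizontal position of the reference particle.

Let $T_0=t_*$. For $1\le r\le N+1$, let $T_r$ be the time at which the reference particle is half a unit past the last mirror of $S_r$. At time $T_r$, all particles are on the same side. Let $z_r$ and $z_r^0$ be the line coordinates of $X_i$ and $X_i^0$ at that time. A shear consists of $O(\la^{10})$ cells and magnifies errors by $O(\la)$, so
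\begin{equation}\label{equ:recursion}
|z_r-S_r(z_{r-1})|\le G^{-3}+\la^{12}\cF(T_r).
\end{equation}
The same holds for $z_r^0$ with $\cF=0$. Since $\chi$ vanishes near $\zeta_1$, we get $z_{N+1}^0=\zeta+O(G^{-1})$.

Let $\pi_i$ be the $p$-component of $z_{N+1}-z_{N+1}^0$. Return for a moment to the original units. Before $T_0$, we have $|X_i-X_i^0|\le2\cE$. Between $T_0$ and $T_{N+1}$, both planar positions are within $CN\theta\ve\ell=CNw\tau$ of the polygon, so $|X_i-X_i^0|\le CNw\tau$. After $T_{N+1}$, we have $|\dot X_i-\dot X_i^0-w\pi_i\nu|\le w/\la$. These bounds prove (a).

\textbf{Bound on the feedback.}
Let $\Delta_r$ be the largest difference between the line coordinates of $X_i$ and $X_i^0$. The maximum is taken over all particles, over the times $T_0,\dots,T_r$, and over all pairs of corresponding impacts before $T_r$.

In the scaled units, corresponding points of impact differ by $O(\ve\Delta_r)$. On corresponding flights, the velocities differ by $O(\theta\ve(\Delta_r+D\cF))$. Add up the differences of the flight times, using that the horizontal velocities are close to $1$. We find that corresponding impact times, and hence positions at equal times, differ by $O(M(\ve\Delta_r+D^2\theta\ve\cF))$. In the original units,
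\[
\cD(T_r)\le\ell\Delta_r+\la^{12}\cE(T_r),\qquad\cD(T_0)\le2\cE(T_0).
\]
Together with \eqref{equ:feedback}, this gives $\cE(T_0)\le2\la^3b$ and
\[
\cF(T_r)\le\la^{-22}G^{-1}+G^{-1/20}\Delta_r.
\]
By \eqref{equ:line ODE}, $\Delta_0\le\la^4G^{-1}$. As in \eqref{equ:recursion}, $\Delta_r=O(\la\Delta_{r-1}+G^{-3}+\la^{12}\cF(T_r))$. Induction gives $\Delta_r\le\la^{r+5-N}$. Thus \eqref{equ:recursion} becomes
\begin{equation}\label{equ:recursion,final}
z_r=S_r(z_{r-1})+O(\la^{r-9-N}).
\end{equation}

\textbf{Good labels.}
During the first flight, the factor $\mathbf t\cdot(A-x)$ in \eqref{equ:line ODE} is $(t_*-t)/\tau+O(1)$. Moreover, $\mathbf n/|v|=\nu+O(\la^{11}\theta)$ and $D\cF(T_0)\le\la^{-9}G^{-1}$. Integrating \eqref{equ:line ODE} gives
\[
z_0=y_0+\sigma_i\xi_i\la^{-N}\mathbf e_0+O(\la^{-9-N}).
\]
We claim that
\begin{equation}\label{equ:growth}
z_r=y_r+\sigma_i\xi_i\la^{r-N}\mathbf e_r+O(\la^{r-1-N}),\qquad0\le r\le N.
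\end{equation}
By \eqref{equ:recursion,final}, the claim passes from $r$ to $r+1$ provided that $\la z_r\cdot\mathbf e_r$ and $\la y_r\cdot\mathbf e_r$ lie in one interval on which $\Lambda'=1$.

For $r\le N-2$, these two numbers differ by $O(\la^{-1})$, so this holds because the label is good. For $r=N-1$, they are $\la\zeta_2+\sigma_i\xi_i+O(\la^{-1})$ and $\la\zeta_2$. Both are within $2/5$ of the same integer. This proves \eqref{equ:growth}.

In particular, $z_N=(\zeta_1+\sigma_i\xi_i,\zeta_2)+O(\la^{-1})$. The shear $S_{N+1}$ then adds exactly $\sigma_i\sgn\xi_i$ to the $p$-component, and \eqref{equ:sign} follows.
\end{proof}

\section{Failure of Propagation of Chaos}\label{section:chaos}

We first work with two charges and the potential $\kappa V$, where $\kappa>0$ is small. We shift time so that chaos is lost at $t=0$. Write $x=(x',x'')\in\R^2\times\R^{d-2}$. The two parts of Theorem \ref{thm:main} correspond to the following settings.

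\textbf{Case 1.} Let $V(x)=V_0(x')\Theta(x_3)$. Here $V_0$ is smooth and radial, vanishes for $|x'|\le1$, and equals $|x'|^2$ for $|x'|\ge3/2$. The function $\Theta$ is smooth and even, with
\begin{equation}\label{equ:antiperiodic}
\Theta(s+20)=-\Theta(s).
\end{equation}
On $[-10,10]$ it is nonnegative and supported in $[-\frac12,\frac12]$, with $\Theta(0)=1$. The initial time is $-5$, and we set $u=e_3$.

\textbf{Case 2.} The potential $V$ is given. A function that is even, and affine on every line through the origin, is constant. So, after a rotation and a dilation, we may assume that $\pa_2^2V(2e_2)\ne0$. The initial time is $-1$, and we set $u=0$.

In both cases,
\[
\Gamma:=\pa_2^2V(2e_2)\ne0.
\]
From now on, $C$ and the constants in $O(\cdot)$ may depend on $V$ and $d$, but not on $\kappa$ or $k$.

\subsection{The Domain and the Initial Data}
Fix $\beta\in[\frac12,1)$, with $\beta>\alpha$ in Case 2, and let $\la_l=2^{\lceil\beta^{-l}\rceil}$. For large $l$, choose $k_l\to\infty$ with $k_{l+1}-k_l\in\{0,1\}$. A subscript $l$ refers to the construction with parameters $(k_l,\la_l)$, and we write $t_l=\la_l^{-1}$ for its time $t_*$.

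We let $k_l$ grow so slowly that Sections \ref{section:wall}--\ref{section:amplifier} apply and $N_l\le l$. We also require that the $k_l$-dependent constants, including those for derivatives of order at most $k_l$, be at most $l$. With $o(1)$ referring to $l\to\infty$,
\begin{equation}\label{equ:scales}
G_{l-1}=G_l^{\beta+o(1)},\qquad\la_l,\ \theta_l,\ w_l=G_l^{o(1)},\qquad b_l=G_l^{-1+o(1)}.
\end{equation}

\textbf{The domain.}
Regard the curvature of the $l$-th shrunken channel as a function of arc length, with $A_*$ placed at arc length $\la_l^{-1}$. These functions are supported in disjoint intervals of length at most $3\la_l^{-2}$. For $r\le k_l$, their $C^r$ norms are at most $l\,\theta_l\la_l^{38r+15}$, which is summable in $l$.

The sum over even $l$ is therefore the curvature of the graph of a smooth convex function $W_0$, which vanishes on $(-\infty,0]$ and has small slope. This graph contains an isometric copy of each even channel. The odd $l$ give a function $W_1$ in the same way.

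Let $\Psi$ be smooth and convex, zero on $(-\infty,\frac12]$ and positive elsewhere. Define
\[
\Omega=\big\{x:\Psi(W_0(x_1)-x_2)+\Psi(W_1(x_1)+x_2)+\Psi(|x|/200)<\Psi(1)\big\}.
\]
This is a bounded convex $C^\infty$ domain. For $|x''|\le50$, its boundary is $x_2=W_0(x_1)-1$ near $x'=-e_2$, and $x_2=1-W_1(x_1)$ near $x'=e_2$. We may take $\nu_l=(-1)^le_2$. The $l$-th channel lies within $C\la_l^{-1}$ of $x'=-\nu_l$.

\textbf{The initial law.}
The charge is $\pm1$ with equal probability, independently of the position and the velocity. A particle belongs to the $l$-th \emph{beam}, $l\ge l_0$, with probability $m_l$, where
\begin{equation}\label{equ:masses}
m_{l}=\frac{12\,\eta_{l-1}b_{l-1}}{\kappa|\Gamma|\,w_{l}\,t_{l-1}^3}=G_l^{-\beta+o(1)}.
\end{equation}
Otherwise it belongs to the \emph{bulk}. We fix $\kappa$ first and then take $l_0$ large, so that the bulk has probability at least $1/2$.

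On the $l$-th beam we use the following coordinates: the line coordinate $z$, the horizontal position, the planar speed, $x''$ and $v''$. They are chosen independently at the initial time.
\begin{itemize}
\item The horizontal position and the speed have bump densities of widths $\theta_l\ell_l$ and $\theta_l\ell_l/\tau_l$, centered at the values of the reference particle.
\item The pair $(x'',v'')$ has a bump density of width $\theta_l$. It is centered on the motion $x''=0$ for even $l$, and on the motion $x''=tu$ for odd $l$.
\item In Case 1, $z$ refers to the initial half-line and has density $\varrho_l$. In Case 2, $z$ refers to the second long side and has density $\varrho_l\circ U_l$.
\end{itemize}
In Case 1, the $C^r$ norm of this probability density is $G_l^{o(1)}$ for each fixed $r$. In Case 2, its supremum is $G_l^{o(1)}$ and its Lipschitz constant is at most $G_l^{1+o(1)}$. By \eqref{equ:masses}, the sum over all beams converges in $C^\infty$ in Case 1, and in $C^\alpha$ in Case 2.

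The bulk has a smooth density concentrated near the free motion $(1-r_0)e_2+tu$, with $0<r_0<1/10$. Since $\Gamma\ne0$, we can choose $r_0$ with $\pa_2V(-(2-r_0)e_2)\ne0$. We take the support so small that the free trajectories of the bulk stay away from the wall up to time $1$, and that
\begin{equation}\label{equ:functional}
\mathcal L(X)=\int_{-1}^0t\,\pa_2V(-e_2-X(t))\,dt
\end{equation}
is bounded away from zero on them. In Case 1, this uses $\Theta\ge0$ on $[-1,1]$. Forces are at most $C\kappa$, so for small $\kappa$ the bulk does not reach the wall before time $1$.

In Case 1, no force acts during $[-5,-1]$. Indeed, two particles near the same wall do not interact, because $V_0=0$ for $|x'|\le1$. For two particles near opposite walls, the difference of the $x_3$-coordinates lies outside the support of $\Theta$.

By \eqref{equ:folding}, we reach the same situation in both cases. At time $-1$ the particles are independent, and those of the $l$-th beam are primed with labels of density $\varrho_l$.

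\subsection{Bounds on the Sampling Noise}
Let $I_l$ be the set of particles of the $l$-th beam, and regard the bulk as $I_0$. The field in $\ddot X_i=\sigma_iE(t,X_i)$ is $E=E^0+\sum_lE_l$, where
\begin{align*}
E^0(t,x)&=-\frac\kappa n\sum_{i=1}^n\sigma_i\nabla V(x-X_i^0),\\
E_l(t,x)&=-\frac\kappa n\sum_{i\in I_l}\sigma_i\big[\nabla V(x-X_i)-\nabla V(x-X_i^0)\big].
\end{align*}
Norms of fields are taken on $\Omega$. For a large even integer $J$, set
\begin{equation}\label{equ:nJ}
n=n_J=\big\lceil(\kappa N_J/b_J)^2\big\rceil=G_J^{2+o(1)},\qquad Z=n^{-1/2}\sum_{i=1}^n\sigma_i\mathcal L(X_i^0).
\end{equation}

\begin{lemma}[Typical samples]\label{lemma:event}
There are $A,c_0>0$, independent of $\kappa$ and $l_0$, such that for large $J$ the following hold simultaneously with probability at least $2/3$.
\begin{enumerate}
\item[(i)] $\sup_{|t|\le1}\|E^0(t)\|_{C^1}\le A\kappa n^{-1/2}$, and $c_0\le|Z|\le A$.
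\item[(ii)] For $l_0\le l\le J+1$, we have $\big|\#I_l-nm_l\big|\le nm_l/N_l$, and at most $nm_l/N_l^2$ particles of $I_l$ have labels that are not good.
\item[(iii)] $\sum_{l>J+1}\#I_l\le n\la_Jm_{J+2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The charges are centered and independent of each other and of the $X_i^0$, and $|\dot X_i^0|\le2$. Hence
\[
\mathbb E\|E^0\|^2_{H^1((-1,1);H^{d+1}(\Omega))}\le C\kappa^2/n.
\]
By the central limit theorem, $Z$ tends to a centered Gaussian. Its variance is bounded above, and the bulk bounds it from below. With the Sobolev and Markov inequalities, this gives (i) with probability at least $0.9$.

By \eqref{equ:bad labels} and Chebyshev's inequality, (ii) fails with probability at most
\[
C\sum_{l_0\le l\le J+1}\frac{N_l^4}{nm_l}\le G_J^{-1+o(1)}.
\]
By Markov's inequality, (iii) fails with probability at most $2/\la_J$.
\end{proof}

Call this event $\mathcal A_J$. It is invariant under the reversal of all charges, which changes the sign of $Z$. Therefore
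\begin{equation}\label{equ:symmetry}
\mathbb P(\mathcal A_J\cap\{Z>0\})=\mathbb P(\mathcal A_J\cap\{Z<0\})\ge\tfrac13.
\end{equation}
The estimates below are deterministic on $\mathcal A_J$, and the terms $o(1)$ are uniform in $J$.

\begin{lemma}[Rough bound on the field]\label{lemma:rough}
Let $l_0\le l\le J+1$. The beams of index less than $l$ do not hit the wall during $[-1,2t_l]$, and
\begin{equation}\label{equ:rough}
\cE(2t_l)\le C(An^{-1/2}+m_l).
\end{equation}
Proposition \ref{prop:amplifier}(a) applies to the $l$-th beam with $T=2t_l$. If $l>l_0$, it also applies with $T=2t_{l-1}$.
\end{lemma}
\begin{proof}
We use upward induction on $l$. The first assertion is empty for $l=l_0$. Suppose that it holds for $l$. Then the bulk and the beams of index less than $l$ are displaced by at most $2\cE(2t_l)$. The remaining particles have total mass at most $Cm_l$. Hence
\[
\cE(2t_l)\le An^{-1/2}+C\kappa\,\cE(2t_l)+Cm_l,
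\]
which gives \eqref{equ:rough} for small $\kappa$.

By \eqref{equ:scales}, \eqref{equ:masses} and \eqref{equ:nJ}, the bounds \eqref{equ:rough} for $l$ and $l-1$ are at most $G_l^{-\beta^2+o(1)}\le G_l^{-1/10}$. The $l$-th beam moves a planar distance $O(\la_l^{-2})$, so it sees only its own channel and the adjacent flat parts of the wall. Thus Proposition \ref{prop:amplifier}(a) applies. In particular, this beam has no collision before $t_l>2t_{l+1}$, which closes the induction.
\end{proof}

\subsection{Transmission of the Sign}

\begin{proposition}\label{prop:transmission}
Let $\omega_l=(-\sgn\Gamma)^{J-l}\sgn Z$. On $\mathcal A_J$, for $l_0\le l\le J$, every $i\in I_l$ with a good label satisfies $\sigma_i\pi_i=\omega_l+o(1)$. Moreover,
\begin{equation}\label{equ:dipole}
\frac1n\sum_{i\in I_l}\sigma_i\pi_i=m_l\big(\omega_l+o(1)\big).
\end{equation}
\end{proposition}
\begin{proof}
The first assertion implies \eqref{equ:dipole}, by Lemma \ref{lemma:event}(ii) and $|\pi_i|\le5N_l$. To prove it, we verify the hypotheses of Proposition \ref{prop:amplifier}(b).

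\textbf{Size of the field.}
Let $t\le2t_l$. Denote by $E_{<l}$ and $E_{>l+1}$ the sums of the $E_{l'}$ over $l'<l$ and over $l'>l+1$. The first sum includes the bulk. We have
\begin{align}
\|E_{<l}(t)\|_{L^\infty}&\le C\kappa\big(\cE(\min(t,0))+t_+^2\,\cE(t)\big),\label{equ:heavy}\\
\|E_l(t)\|_{L^\infty}&\le Cm_l\cD_l(t),\label{equ:self}\\
\|E_{l+1}(t)\|_{L^\infty}&\le CN_l^{-2}\la_l^2b_l\,1_{\{t\ge0\}}+G_l^{-2+o(1)},\label{equ:driver}\\
\|E_{>l+1}(t)\|_{L^\infty}&\le G_l^{-1/\beta+o(1)}.\label{equ:light}
\end{align}
For \eqref{equ:heavy}, the particles concerned have had no collision since time $-1$. They are therefore displaced by at most $\int_{-1}^t(t-s)\cE(s)\,ds$. The bounds \eqref{equ:self} and \eqref{equ:light} follow by counting particles.

For $t\ge0$, \eqref{equ:position} bounds $E_{l+1}$ by $C\kappa m_{l+1}w_{l+1}N_lt_l$. By \eqref{equ:masses}, this is the first term of \eqref{equ:driver}. For $t\le0$, the bound is $Cm_{l+1}\cE(0)$, and $\cE(0)\le G_J^{-1+o(1)}$ by \eqref{equ:rough} with $l=J+1$.

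Recall that $\|E^0\|_{L^\infty}\le Ab_J/N_J$, and that $\cD_l(t)\le2\cE(t)$ for $t\le t_l$. Adding the bounds and absorbing the small multiples of $\cE$, we obtain
\[
\cE(0)\le2Ab_J/N_J,\qquad\cE(t)\le C\la_l^2b_l+Cm_l\cD_l(t),\qquad\cE(t_l)\le C\la_l^2b_l.
\]
The first of these is the case $l=J$, $t=0$. The second proves \eqref{equ:feedback}.

Inserting these bounds in \eqref{equ:input}, we find for $i\in I_l$ that
\begin{equation}\label{equ:input,split}
\xi_i=\xi_i^{\mathrm{noise}}+\xi_i^{\mathrm{beam}}+O\Big(\frac{\kappa Ab_J}{N_Jb_l}\Big)+O(\la_l^{-1}),
\end{equation}
where
\begin{align*}
\xi_i^{\mathrm{noise}}&=\frac1{b_l}\int_{-1}^{t_l}(t_l-t)\,\nu_l\cdot E^0(t,X_i)\,dt,\\
\xi_i^{\mathrm{beam}}&=\frac1{b_l}\int_0^{t_l}(t_l-t)\,\nu_l\cdot E_{l+1}(t,X_i)\,dt.
\end{align*}
We now use downward induction on $l$.

\textbf{The case $l=J$.}
Since $J$ is even, $\nu_J=e_2$ and $X_i=-e_2+O(\la_J^{-1})$. By \eqref{equ:functional}, \eqref{equ:nJ} and the $C^1$ bound on $E^0$,
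\[
\xi_i^{\mathrm{noise}}=N_J^{-1}(Z+o(1)).
\]
By \eqref{equ:driver}, $\xi_i^{\mathrm{beam}}=O(N_J^{-2})$, whatever the $(J+1)$-th beam has done. Hence
\[
N_J\xi_i=Z+O(\kappa A)+o(1).
\]
Fix $\kappa$ so small that the term $O(\kappa A)$ is at most $c_0/4$ in absolute value. Then $\xi_i$ has the sign of $Z$, and $\eta_J\le|\xi_i|\le\frac14$. Proposition \ref{prop:amplifier}(b) gives the assertion.

\textbf{The case $l<J$.}
Now $b_J/b_l\le G_l^{1-1/\beta+o(1)}$. Thus every term of \eqref{equ:input,split} other than $\xi_i^{\mathrm{beam}}$ is $o(\eta_l)$.

For $0\le t\le t_l$, the positions in the $l$-th and $(l+1)$-th beams differ by $\pm2e_2+O(\la_l^{-1})$. Moreover, $\nu_l\cdot\nabla^2V(\pm2e_2)\nu_{l+1}=-\Gamma$ and $N_{l+1}t_{l+1}=o(t_l)$. Taylor's formula, \eqref{equ:position} and \eqref{equ:dipole} for $l+1$ give
\[
\nu_l\cdot E_{l+1}(t,X_i)=-\kappa\Gamma m_{l+1}w_{l+1}\big(\omega_{l+1}t+o(t_l)\big).
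\]
Since $\int_0^{t_l}(t_l-t)t\,dt=t_l^3/6$, the choice \eqref{equ:masses} yields
\[
\xi_i=2\eta_l(\omega_l+o(1)).
\]
Proposition \ref{prop:amplifier}(b) applies again. Its conclusion depends only on the sign of the input, so the errors do not accumulate along the induction.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
We first treat the system with two charges and potential $\kappa V$.

\textbf{Chaos holds for $t\le0$.}
Fix $l$, and let $n\to\infty$ through all integers. With probability tending to one, $\|E^0\|_{L^\infty}\le m_l$, and $\sum_{l''\ge l'}\#I_{l''}\le2nm_{l'}$ for all $l_0\le l'\le l$.

On this event, the induction in Lemma \ref{lemma:rough} gives $\cE(0)\le Cm_l$. It also shows that the bulk and the beams of index less than $l$ have no collision during $[-1,0]$. So all but a fraction $2m_l$ of the particles stay within $Cm_l$ of their field-free motions, in position and in velocity. These motions are independent, and $l$ is arbitrary. By the law of large numbers, $\mu_n(t)$ converges in probability to the field-free evolution of $f_0$.

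\textbf{Chaos fails for $0<t\le2t_{l_0}$.}
Choose $l>l_0$ with $2t_l\le t\le2t_{l-1}$. Let $0\le\phi_l(x')\le1$ be a continuous cutoff which equals $1$ on the region visited by the $l$-th beam. We require it to vanish on the regions visited by the bulk and by the beams of smaller index. Let $[s]$ denote the truncation of $s$ to $[-1,1]$, and set
\begin{equation}\label{equ:observable}
\varphi(x,v,\sigma)=\frac2{m_l}\,\sigma\,\phi_l(x')\Big[\frac{\nu_l\cdot(v-\bar v_l)}{w_l}\Big].
\end{equation}
Let $J\ge l$. On $\mathcal A_J$, the beams of index greater than $l$ have total mass $o(m_l)$. By \eqref{equ:velocity} and Proposition \ref{prop:transmission},
\[
\langle\mu_{n_J}(t),\varphi\rangle=2\omega_l+o(1).
\]
For large $l_0$, the error is less than $1$. Now \eqref{equ:two outcomes} follows from \eqref{equ:symmetry}.

\textbf{Part (2).}
If $X_i(t)$ solves \eqref{equ:newton} with potential $\kappa V$, then $X_i(\kappa^{-1/2}t-1)$ solves it with potential $V$. Hence Case 2 proves part (2) with $T_*=\kappa^{1/2}$.

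\textbf{Part (1).}
In Case 1, forces are at most $C\kappa$. Reflections at the cylindrical part of the wall preserve $v''$ and the planar speed. So, up to time $1$, every particle stays near $x'=\pm e_2$, with $-6\le x_3\le2$ and with its other coordinates small.

Translate every negatively charged particle by $20e_3$ and forget the charges. The part of the wall that the particles meet is invariant under this translation. By \eqref{equ:antiperiodic}, the translated positions $\widetilde X_i$ satisfy
\[
\nabla V(\widetilde X_i-\widetilde X_j)=\sigma_i\sigma_j\nabla V(X_i-X_j).
\]
Thus the $\widetilde X_i$ solve \eqref{equ:newton} for identical particles with potential $\kappa V$. This potential may be cut off outside $\overline\Omega-\overline\Omega$.

The $\widetilde X_i$ start independently with a $C_c^\infty$ density. The factor $\sigma$ in \eqref{equ:observable} can be written as a continuous function of $\widetilde x_3$. This proves part (1) with $T_*=5$.
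\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:vlasov}}]
Weak solutions are defined by testing \eqref{equ:vlasov} against $C^1$ functions whose boundary values are invariant under the reflection of $v$. The field-free evolution of $f_0$ is a weak solution, since its mean field vanishes. Every empirical measure is also a weak solution.

Fix $l>l_0$ and a sign $\omega$. By \eqref{equ:symmetry} and the law of large numbers, we can select configurations in $\mathcal A_J\cap\{\omega_l=\omega\}$ whose initial empirical measures converge to $f_0$. The velocities are bounded, and the fields are uniformly Lipschitz in $(t,x)$. Along a subsequence, the fields converge uniformly and the measures $\mu_{n_J}(t)\,dt$ converge weakly. The limit is a weak solution with datum $f_0$.

Average the observable \eqref{equ:observable} over $[2t_l,2t_{l-1}]$. The result is at least $1$ for $\omega=1$, at most $-1$ for $\omega=-1$, and $0$ for the field-free solution. Hence the three solutions are distinct.
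\end{proof}

\appendix
\section{Decomposition into Ridge Functions}\label{section:ridge}

The following lemma is a discrete form of the Radon inversion formula. Equally spaced directions are classical in tomography, see \cite{LS}.

\begin{lemma}\label{lemma:ridge}
Let $H=\cO(a)$ be supported in a disk of $\R^2$ that does not depend on $\la$. Let $u_1,\dots,u_Q$ be equally spaced unit vectors, with $Q=4\la^2+1$. There are functions $K_i=\cO(a)$ on $\R$ such that, on bounded sets,
\[
\sum_{i=1}^QK_i(u_i\cdot y)=H(y)+\cO(a\la^{-2}).
\]
\end{lemma}
\begin{proof}
By integration by parts, $\widehat H(\xi)$ and each of its derivatives are $O(a(1+|\xi|/\la)^{-j})$ for every $j$. With $u_\phi=(\cos\phi,\sin\phi)$, Fourier inversion reads
\[
H(y)=\int_0^{2\pi}K(\phi,u_\phi\cdot y)\,d\phi,\qquad
K(\phi,s)=\frac1{4\pi^2}\operatorname{Re}\int_0^\infty\widehat H(ru_\phi)e^{irs}\,r\,dr.
\]
Both $K(\phi,s)$ and $K(\phi,u_\phi\cdot y)$ are $\cO(a\la^2)$, jointly in their variables.

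For a smooth periodic function, the Riemann sum with $Q$ equally spaced nodes differs from the integral by at most $C_jQ^{-j}$ times the $C^j$ norm, for each $j\ge2$. Write $u_i=u_{\phi_i}$ and take $K_i=2\pi Q^{-1}K(\phi_i,\cdot)=\cO(a)$. The error is $\cO(a\la^2(\la/Q)^j)$, and $j=4$ gives the lemma.
\end{proof}

\end{document}
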